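\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathscr{M}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\card}{Card}

\begin{document}

\title[Isometric bunches of geodesics]
{Isometric bunches of Gromov--Hausdorff geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact metric space of diameter less than $1$
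parametrizes, isometrically up to an explicit scale factor, a family of
Gromov--Hausdorff geodesics that agree with a prescribed geodesic on a
prescribed closed set of times. The constant $1$ is optimal for every geodesic,
and a Borsuk--Ulam argument shows that the inequality must be strict.
The families can be kept inside the classes for which Ishiki constructed
topological bunches; classes of doubling spaces require a restriction on the
parameter space. We also determine, up to a boundary case, which compact sets
occur in every open metric segment of a given length. In particular, the
midpoints of any two spaces at distance $D>0$ contain isometric copies of all
compact metric spaces of diameter less than $D/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper, $(\M,\GH)$ is the \emph{Gromov--Hausdorff space},
whose points are the isometry classes of non-empty compact metric spaces.
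A \emph{geodesic of length $D>0$} is a map $\gamma\colon[0,1]\to\M$ with
$\GH(\gamma(s),\gamma(t))=D|s-t|$ for all $s,t$.

Ishiki \cite[Theorems 1.3--1.5]{I22} joined any two distinct points of $\M$ by
a continuous family of geodesics indexed by the Hilbert cube. These geodesics
agree on a given closed set $A$ of times with $\{0,1\}\subset A$, and they are
pairwise disjoint at all other times. Such a family is called an
\emph{$A$-branching bunch}. We show that the distances between the members of a
bunch can be prescribed exactly, by an arbitrary compact metric space, and we
find how far apart the members can be.

We begin with the classes of spaces that appear in the statements.
A metric space $(X,d)$ is \emph{doubling} if, for some $N$, each closed ball is
covered by $N$ closed balls of half the radius. It is
\emph{uniformly disconnected} if it is bi-Lipschitz equivalent to an ultrametric
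space (compare \cite[Proposition 15.7]{DS}). It is \emph{uniformly perfect} if
there is $b>0$ such that $\{y\mid br\le d(x,y)\le r\}\neq\emptyset$ whenever
$x\in X$ and $0<r<\diam X$.
For $(u,v,w)\in\{0,1,2\}^3$, the set $\mathscr{X}(u,v,w)\subset\M$ is defined by
these three properties, in this order: the entry $1$ requires the property,
$0$ requires its failure, and $2$ requires nothing. Thus
$\M=\mathscr{X}(2,2,2)$.

A \emph{dimensional function} is a map $\mathcal{D}\colon\M\to[0,\infty]$ that
does not increase on passing to closed subsets and equals $\infty$ on some
spaces of arbitrarily small diameter. Put
$\mathscr{I}(\mathcal{D})=\mathcal{D}^{-1}(\infty)$, and let $\mathscr{CA}$
consist of the spaces homeomorphic to the middle-third Cantor set $\Gamma$.
We call $\mathscr{X}(u,v,w)$, $\mathscr{I}(\mathcal{D})$ and $\mathscr{CA}$ the
\emph{standard classes}. The bunches of \cite{I22} can be chosen in any standard
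class containing the two endpoints.

Ivanov, Nikolaeva and Tuzhilin \cite{INT} showed that $\M$ is geodesic.
Branching and non-unique geodesics were constructed by Chowdhury and M\'emoli
\cite{CM} and by M\'emoli and Wan \cite{MW}. Borisova \cite{Bo} showed that the
set of points between two distinct points of $\M$ is never compact.
Ishiki \cite{I26} has recently proved that $\M$ is homeomorphic to $\ell^2$.

As for isometric embeddings into $\M$, Iliadis, Ivanov and Tuzhilin
\cite{IIT17} treated finite spaces, and Byakuno \cite{By} treated certain
infinite products. Fukano \cite{F1} then embedded every compact metric space
$K$, using Cantor spaces of diameter at most $76\diam K$. In \cite{F2}, Fukano
characterized the bounded subspaces of $\M$ (Theorem \ref{thm:fukano} below);
the construction there uses spaces of diameter at most $16\diam K$.
These constructions do not place the image near a given point or between two
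given points.

\begin{df}\label{df:bunch}
Let $\gamma$ be a geodesic of length $D>0$, let $A\subset[0,1]$ be closed with
$\{0,1\}\subset A$, and let $(K,k)$ be a metric space.
A map $F\colon[0,1]\times K\to\M$ is an \emph{isometric $A$-branching bunch
along $\gamma$} if the following hold for all $p,q\in K$:
\begin{enumerate}
\item $F(s,p)=\gamma(s)$ for every $s\in A$;
\item $s\mapsto F(s,p)$ is a geodesic;
\item $\GH(F(s,p),F(s,q))=D\cdot\dist(s,A)\cdot k(p,q)$ for every $s\in[0,1]$.
\end{enumerate}
\end{df}

Such a map is continuous. It is injective on $([0,1]\setminus A)\times K$,
because the distance from $\gamma(0)$ determines $s$.

Put $\Omega=\{0,1\}^{\mathbb{N}}$. A family $\mathcal{F}\subset C(\Omega)$ is
\emph{uniformly H\"older} if there are $C>0$ and $\theta\in(0,1)$ such that
$|f(\xi)-f(\xi')|\le C\theta^j$ whenever $f\in\mathcal{F}$ and $\xi,\xi'$ have
the same first $j$ terms. A compact metric space is \emph{of H\"older type} if
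it is isometric to such a family with the supremum metric. All compact doubling
spaces are of H\"older type. So is the Hilbert cube with the metric
$\sup_{i\ge1}2^{-i}|p_i-q_i|$ (see Remark \ref{rmk:holder}).

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\gamma$ be a geodesic of positive length in a standard class $\mathscr{S}$,
and let $A\subset[0,1]$ be closed with $\{0,1\}\subset A$.
Let $K$ be a compact metric space with $\diam K<1$.
If $\mathscr{S}=\mathscr{X}(1,v,w)$, assume that $K$ is of H\"older type.
Then there is an isometric $A$-branching bunch
$F\colon[0,1]\times K\to\mathscr{S}$ along $\gamma$.
\end{thm}

The proof also recovers the fact that any two distinct points of $\mathscr{S}$
are joined by a geodesic in $\mathscr{S}$ (Remark \ref{rmk:exist}).
Hence the case of the Hilbert cube contains \cite[Theorems 1.3--1.5]{I22}.

The next theorem shows that the range of diameters is exact, and that the extra
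assumption for doubling spaces cannot be omitted. Its first part is a direct
consequence of \cite{F2}.

\begin{thm}\label{thm:sharp}
The following statements hold.
\begin{enumerate}
\item For every $\gamma$, every $A\neq[0,1]$ and every $c>1$, some finite space
of diameter $c$ parametrizes no isometric $A$-branching bunch along $\gamma$.
\item If $\gamma(0)$ is the one-point space, then the round $7$-sphere of
diameter $1$ parametrizes no isometric $\{0,1\}$-branching bunch along $\gamma$.
\item The Hilbert cube has a compatible metric of which no positive multiple
embeds isometrically into $\mathscr{X}(1,2,2)$.
\end{enumerate}
\end{thm}

We can also prescribe distances between different times. Fix $D>0$.
A \emph{graded space} is a metric space $(P,k)$ with a $1$-Lipschitz function
$\tau\colon P\to(0,D)$. Put $\zeta=\min\{\tau,D-\tau\}$.
For $c>0$, consider the condition
\begin{equation}\tag{$C_c$}
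k(p,q)\le\max\{|\tau(p)-\tau(q)|,\ c\,\zeta(p),\ c\,\zeta(q)\}
\quad\text{for all }p,q\in P.
\end{equation}
If $\GH(X,Y)=D$, a \emph{realization of $P$ between $X$ and $Y$} is an isometric
embedding $\Phi\colon P\to\M$ with $\GH(X,\Phi(p))=\tau(p)$ and
$\GH(\Phi(p),Y)=D-\tau(p)$ for all $p$.

\begin{thm}\label{thm:segment}
Let $P$ be a compact graded space. For $P$ to have a realization between every
pair of points of $\M$ at distance $D$, it is sufficient that $(C_c)$ hold for
some $c<1$, and necessary that $(C_1)$ hold. The condition $(C_1)$ is not
sufficient in general.
\end{thm}

\begin{cor}\label{cor:level}
Let $X,Y\in\M$ and $0<t<D=\GH(X,Y)$. The set
\[
\{\,Z\in\M\mid \GH(X,Z)=t,\ \GH(Z,Y)=D-t\,\}
\]
contains isometric copies of all compact metric spaces of diameter less than
$\min\{t,D-t\}$. Every sphere of radius $r>0$ in $\M$ contains isometric copies
of all compact metric spaces of diameter less than $r$.
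For none of these sets can the bound be increased.
\end{cor}

For spheres about the one-point space, this replaces the factors $76$ and $16$
above by $2+\ep$, for any $\ep>0$. By Proposition \ref{prop:BU}, the factor $2$
is impossible for the $7$-sphere.

If the scale is left free, we can describe all parameter spaces, compact or not.

\begin{thm}\label{thm:noncompact}
Let $\gamma$ and $A\ne[0,1]$ be as in Definition \ref{df:bunch}.
The closed ball of radius $1/2$ about the one-point space in $(\M,\GH)$
parametrizes an isometric $A$-branching bunch along $\gamma$.
Some rescaling of a metric space $K$ parametrizes such a bunch if and only if
$K$ is bounded and separable and satisfies the following condition:
\begin{enumerate}
\item[(F)] whenever $0<r<r'$, each closed ball of radius $r$ is a finite union
of sets of diameter at most $r'$.
\end{enumerate}
\end{thm}

We use two earlier ideas. Multiplying a geodesic by a space of varying scale,
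and attaching another such space at a base point, comes from
\cite[Section 5]{I22}. Storing a function in the distances between parts of a
space comes from \cite{F1}, and \cite{F2} recovers the function through
homomorphisms of colored graphs. In \cite{F1,F2} the parts are recognized by
distances several times larger than the distortion. There is no room for such
distances at the optimal scale. We instead distribute the function over
finely chained clusters, and recognize the clusters by counting.

\begin{rmk}
We do not determine the best diameter bound for non-compact parameter spaces.
Nor do we address the problem, left open in \cite{F2}, of describing the
unbounded subspaces of $\M$.
\end{rmk}

The paper is arranged as follows. Section \ref{sec:pre} collects basic facts and
explains how to attach spaces along an arbitrary geodesic.
Section \ref{sec:const} constructs the clusters.
In Section \ref{sec:geo} we prove Theorems \ref{thm:main} and
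\ref{thm:noncompact}, and the sufficiency in Theorem \ref{thm:segment}.
Section \ref{sec:opt} contains the remaining proofs, and
Section \ref{sec:table} lists the notation.

\section{Preliminaries}\label{sec:pre}

\subsection{Generalities}
We write $\lor$ and $\land$ for maximum and minimum, and $\|\cdot\|$ for the
supremum norm. Products carry the maximum metric, and $rX$ is the space $X$ with
its metric multiplied by $r$. A totally bounded pseudometric space is regarded
as a point of $\M$ by completing its metric quotient.

The doubling property and uniform disconnectedness pass to subspaces, finite
products, completions and bi-Lipschitz images. They also pass to finite unions
of bounded sets at positive distance from each other. If $X$ is compact and
$r>0$, then $X\times r\Gamma$ is uniformly perfect: for radii below $r$ one
moves in the second factor, and the remaining radii only affect the constant.
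A space with an isolated point and at least two points is not uniformly perfect.

\subsection{The Gromov--Hausdorff distance}
A \emph{correspondence} between $(X,d)$ and $(X',d')$ is a set
$R\subset X\times X'$ that projects onto both factors. If $(x,x')\in R$, we call
$x$ and $x'$ \emph{partners}. The \emph{distortion} of a relation $R$ is
\[
\dis R=\sup\{\,|d(x,y)-d'(x',y')|\mid (x,x'),(y,y')\in R\,\},
\]
and the distortion of a map is that of its graph. In the proofs we use
\[
\rho(X,X')=2\,\GH(X,X')=\inf_R\dis R,
\]
where $R$ runs over all correspondences \cite[Theorem 7.3.25]{BBI}.
The infimum is unchanged by metric quotients and completions.
We have $\rho(X,X')\le\diam X\lor\diam X'$, with equality if $X'$ is a point.

For compact spaces the infimum is attained by a closed correspondence $R$.
The metrics $(1-s)d+sd'$ on $R$, for $0<s<1$, then form a geodesic from $X$ to
$X'$ \cite{CM,IIT16}.
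We also use Gromov's criterion (see \cite[Section 7.4]{BBI}): a bounded subset
of $\M$ is totally bounded if and only if, for each $\ep>0$, there is $N$ such
that each of its members is a union of $N$ sets of diameter at most $\ep$.

The next result is needed only for Theorem \ref{thm:sharp}(1), the last
sentence of Corollary \ref{cor:level}, and the equivalence in
Theorem \ref{thm:noncompact}.

\begin{thm}[{Fukano \cite[Theorem 1.1]{F2}}]\label{thm:fukano}
A bounded metric space embeds isometrically into $\M$ if and only if it is
separable and satisfies \textup{(F)}. In particular, $\M$ satisfies
\textup{(F)}.
\end{thm}

For pointed compact spaces, let $\rho_*((X,o),(X',o'))$ be the infimum of
$\dis R$ over the correspondences containing $(o,o')$.

\begin{lem}\label{lem:thread}
Let $\gamma$ be a geodesic of length $D$, and let $W_s$ be a compact space
representing $\gamma(s)$. There are points $o_s\in W_s$ such that, for all $s,t$,
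\[
\rho_*((W_s,o_s),(W_t,o_t))\le 2D|s-t|.
\]
\end{lem}
\begin{proof}
Composition of correspondences gives the triangle inequality for $\rho_*$.
Adding $(o,o')$ to the diagonal of $X$ gives $\rho_*((X,o),(X,o'))\le d(o,o')$.
Thus each required inequality defines a closed subset of the compact space
$\prod_sW_s$, and it suffices to treat finitely many times $s_1<\dots<s_n$.
Choose $o_{s_1}$ arbitrarily, and let $o_{s_{j+1}}$ be a partner of $o_{s_j}$ in
an optimal correspondence. The inequality then holds for consecutive times, and
hence for all pairs of them.
\end{proof}

\subsection{Amalgamation of metrics}
Fix $\gamma$, $W_s$ and $o_s$ as in Lemma \ref{lem:thread}. Let $L$ be a set
with a non-empty subset $H$. For a totally bounded pseudometric $e$ on $L$, put
\[
\G_s(e)=(W_s\times H)\cup(\{o_s\}\times L)\subset W_s\times(L,e).
\]
As a point of $\M$, the space $\G_s(0)$ equals $\gamma(s)$.

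\begin{lem}\label{lem:graft}
For any two such pseudometrics $e,e'$ on $L$, we have
\[
\rho(\G_s(e),\G_t(e'))\le 2D|s-t|\lor\|e-e'\|.
\]
\end{lem}
\begin{proof}
Let $R$ be a correspondence between $W_s$ and $W_t$ containing $(o_s,o_t)$.
Relate $(x,l)$ to $(x',l)$ for $(x,x')\in R$ and $l\in H$, and relate $(o_s,l)$
to $(o_t,l)$ for $l\in L$. This is a correspondence. Its distortion is at most
$\dis R\lor\|e-e'\|$, because $|a\lor b-a'\lor b'|\le|a-a'|\lor|b-b'|$.
\end{proof}

\section{Constructions of metric spaces}\label{sec:const}

\subsection{Graphs associated with a function}
Graphs are undirected and have no loops. A \emph{homomorphism} is a map of
vertices that sends edges to edges. Let $G^{+M}$ be the graph obtained from $G$
by adding $M$ vertices, each adjacent to all other vertices, old and new.

Let $\Sigma$ be the set of finite binary words. For $\sigma\in\Sigma$, let
$|\sigma|$ be its length and let $[\sigma]\subset\Omega$ be the cylinder of
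sequences beginning with $\sigma$. The \emph{children} of $\sigma$ are $\sigma0$
and $\sigma1$. We write $\sigma\sqcap\sigma'$ for the longest common prefix, and
$\xi|j$ for the prefix of $\xi\in\Omega$ of length $j$.
The \emph{color} of a non-empty word is the pair consisting of its length
modulo $3$ and its last letter. The empty word has a seventh color.

By Erd\H{o}s' theorem \cite{E}, there are finite connected graphs whose girth
and chromatic number are both arbitrarily large. Choose such graphs $J_\alpha$
successively, one for each color $\alpha$, so that both numbers exceed $6$ and
exceed the orders of all graphs chosen before. There is no homomorphism between
two different ones. Indeed, a later graph has too large a chromatic number to
map to an earlier one, and the image of an earlier graph in a later one would be
a forest. We use these graphs in the standard way to force homomorphisms to
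preserve colors (compare \cite{HN}).

Put $V=\Sigma\sqcup\coprod_\alpha J_\alpha$. Divide $V$ into finitely many
\emph{cells}: the seven color classes of $\Sigma$ and the singletons of
$V\setminus\Sigma$. A pair of points of $V$ is \emph{structural} if it is an
edge of some $J_\alpha$, or consists of a vertex of $J_\alpha$ and a word of
color $\alpha$. For $\varphi\in C(\Omega)$, define a symmetric function on pairs
of points in different cells by
\[
h_\varphi(x,y)=
\begin{cases}
\max_{[y]}\varphi&\text{if $x,y\in\Sigma$ and $y$ is a child of $x$;}\\
\min_{[x\sqcap y]}\varphi&\text{if $x,y\in\Sigma$ and neither is a child of the other;}\\
\max\varphi&\text{if $\{x,y\}$ is structural;}\\
\min\varphi&\text{if $\{x,y\}\not\subset\Sigma$ is not structural.}
\end{cases}
\]
Let $G(\varphi,\lambda)$ be the graph on $V$ whose edges are the pairs in
different cells with $h_\varphi>\lambda$.

\begin{lem}\label{lem:graph}
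Let $\varphi,\psi\in C(\Omega)$. If $\varphi(\xi)>\lambda$ and $\psi(\xi)<\mu$
for some $\xi\in\Omega$, then for no $M\ge0$ is there a homomorphism
$G(\varphi,\lambda)^{+M}\to G(\psi,\mu)^{+M}$.
\end{lem}
\begin{proof}
A homomorphism $G_1^{+1}\to G_2^{+1}$ yields a homomorphism $G_1\to G_2$.
If the new vertex goes to the new vertex, we simply restrict. If it goes to
$y\in G_2$, then each vertex of $G_1$ goes to a neighbor of $y$, and we redirect
to $y$ those that go to the new vertex. It therefore suffices to rule out a
homomorphism $\Psi\colon G(\varphi,\lambda)\to G(\psi,\mu)$.

All structural pairs are edges of the source. Every edge of the target is
structural or joins two words. Let $\sigma$ be a word of color $\alpha$.
Then $\Psi$ maps $J_\alpha$ into the set of neighbors of $\Psi(\sigma)$.
Since $J_\beta$ has no triangle, the neighbors of a vertex of $J_\beta$ form a
union of two independent sets. Hence $\Psi(\sigma)$ is a word, say of color
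$\beta$. Its neighbors lie in $J_\beta$ or among the words of the other six
colors. There are no edges between these two sets, and the second is
$6$-colorable. So the connected graph $J_\alpha$ maps into $J_\beta$, and
$\beta=\alpha$.

Thus $\Psi$ preserves the colors of words, and in particular fixes the empty
word. Suppose that it fixes $\xi|j$. The words $\xi|j$ and $\xi|(j+1)$ are
adjacent in the source, so $y=\Psi(\xi|(j+1))$ satisfies $h_\psi(\xi|j,y)>\mu$.
The cylinder $[(\xi|j)\sqcap y]$ contains $\xi$, so the minimum of $\psi$ on it
is less than $\mu$. Therefore $y$ is the parent or a child of $\xi|j$, and its
color forces $y=\xi|(j+1)$. By induction, $\max_{[\xi|j]}\psi>\mu$ for all
$j\ge1$. Continuity gives $\psi(\xi)\ge\mu$, a contradiction.
\end{proof}

\subsection{Clusters}\label{subsec:cluster}
Fix $\ep\in(0,1)$ and an equicontinuous family $\mathcal{F}$ of functions
$\Omega\to[0,1]$. Take an integer $m\ge1/\ep$, and put $\eta=\ep/(2m)$.

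Choose $n_0$ such that every $f\in\mathcal{F}$ has oscillation at most $\eta$ on
each cylinder of length $n_0$. List the words of that length as
$\sigma_1,\dots,\sigma_n$, and put $f_i(\xi)=f(\sigma_i\xi)$.
Choose positive numbers $\eta=\omega_0\ge\omega_1\ge\cdots$ tending to $0$ such
that every $f_i$ has oscillation at most $\omega_j$ on each cylinder of length
$j$. If $\mathcal{F}$ is uniformly H\"older, we take $n_0$ with
$C\theta^{n_0}\le\eta$ and put $\omega_j=\eta\theta^j$. The formula
\[
d_\Sigma(x,x')=\omega_{(|x\sqcap x'|-1)\lor0}\qquad(x\neq x')
\]
defines an ultrametric on $\Sigma$.

For $1\le i\le n$, let $T_i$ be the finite tree formed by the following paths
issuing from a common center: one \emph{arm} of $m$ edges for each cell of $V$,
and one \emph{tail} of $m+(2m+1)M_i$ edges. Here $M_1=1$, and for $i\ge2$ the
integer $M_i$ is so large that
\begin{equation}\label{eq:tail}
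\begin{gathered}
\text{the tail of $T_i$ contains more than $\card T_{i-1}$ vertices}\\
\text{at mutual path distance at least $2m/\ep$.}
\end{gathered}
\end{equation}
In particular, the number $\card T_i$ of vertices increases with $i$.

Let $Z_i$ be the vertex set of $T_i$ with the end of each arm replaced by the
corresponding cell. Then $V\subset Z_i$, and there is a natural projection
$\pi\colon Z_i\to T_i$. Let $\ell(x,y)$ be the path distance between $\pi(x)$
and $\pi(y)$, divided by $2m$. For $f\in\mathcal{F}$, put $d_f(x,x)=0$, and for
distinct $x,y\in Z_i$ put
\[
d_f(x,y)=
\begin{cases}
d_\Sigma(x,y)&\text{if $\pi(x)=\pi(y)$;}\\
2\ep+h_{f_i}(x,y)&\text{if $x,y\in V$, $\pi(x)\neq\pi(y)$;}\\
\ep+\ep\,\ell(x,y)+(\ell(x,y)\land1)\min f_i&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:metric}
Each $d_f$ is a metric on $Z_i$, and the following hold.
\begin{enumerate}
\item The fibers of $\pi$ have diameter at most $\ep$. Points in adjacent fibers
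are at distance at most $2\ep$.
\item $\|d_f-d_g\|\le\|f-g\|$ for all $f,g\in\mathcal{F}$.
\item $(Z_i,d_f)$ is totally bounded and uniformly disconnected. It is doubling
if $\mathcal{F}$ is uniformly H\"older.
\end{enumerate}
\end{lem}
\begin{proof}
The function $b=\ep\ell+(\ell\land1)\min f_i$ is a pseudometric. Points of $V$
in different cells have $\ell=1$, and $0\le h_{f_i}-\min f_i\le\eta$.
Hence $\ep+b\le d_f\le2\ep+b$ on all pairs in different fibers.
This gives the triangle inequality for points in three different fibers.

Now let $x\ne x'$ lie in one fiber and $y$ in another. Since
$d_f(x,x')\le\ep\le d_f(x,y)$, it suffices to show that
\[
|d_f(x,y)-d_f(x',y)|\le d_\Sigma(x,x').
\]
The left side vanishes unless $y\in\Sigma$. Let $\sigma$ be the prefix of
$x\sqcap x'$ of length $(|x\sqcap x'|-1)\lor0$. If $y$ begins with $\sigma$, then
$h_{f_i}(x,y)$ and $h_{f_i}(x',y)$ both lie between the extreme values of $f_i$
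on $[\sigma]$. They therefore differ by at most
$\omega_{|\sigma|}=d_\Sigma(x,x')$. If $y$ does not begin with $\sigma$, then it
is neither a parent nor a child of $x$ or $x'$, and $x\sqcap y=x'\sqcap y$.
The two values are then equal. Inside a fiber $d_f$ is an ultrametric, so $d_f$
is a metric.

For adjacent fibers we have $d_f\le\ep+(\ep+1)/(2m)\le2\ep$, which proves (1).
Statement (2) holds because maxima and minima over a fixed set are
$1$-Lipschitz for the supremum norm.

There are finitely many fibers, at mutual distance at least $\ep$. So it
suffices to prove (3) for the ultrametric space $(\Sigma,d_\Sigma)$.
Words with a common prefix of length $j+1$ are within $\omega_j$ of each other,
and only finitely many words are shorter. This gives total boundedness.
In the H\"older case, $d_\Sigma$ is bi-Lipschitz equivalent to the ultrametric
$\theta^{|x\sqcap x'|}$. A ball for the latter is a singleton or the set of all
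extensions of a word. Such a set splits into a singleton and two balls whose
diameter is smaller by the factor $\theta$. Hence the space is doubling.
\end{proof}

The tail does not prevent us from recovering $f_i$ from the metric.

\begin{lem}\label{lem:one}
Let $f,g\in\mathcal{F}$, $a\ge\|f\|+2\ep$ and $\delta\ge0$. Suppose that a map
$\Psi\colon Z_i\to Z_i$ satisfies
\[
d_f(x,y)\land a\le\bigl(d_g(\Psi(x),\Psi(y))\lor\ep\bigr)+\delta
\]
for all $x,y$. Then $f_i\le g_i+\delta$.
\end{lem}
\begin{proof}
Otherwise there are $\xi\in\Omega$ and $\mu>g_i(\xi)$ such that
$\lambda=\mu+\delta$ is less than $f_i(\xi)$. Let $\Lambda$ and $\Lambda'$ be the
graphs on $Z_i$ whose edges are the pairs with $d_f>2\ep+\lambda$ and with
$d_g>2\ep+\mu$, respectively. Since $a>2\ep+\lambda$ and $\mu>0$, the map $\Psi$
is a homomorphism $\Lambda\to\Lambda'$.

Divide $Z_i$ into the central piece, lying over the vertices within path
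distance $m$ of the center, and $M_i$ segments of $2m+1$ consecutive tail
vertices. Let $y_j$ be the vertex of the $j$-th segment nearest to the center.
Between $y_j$ and any point of $V$, or any other $y_{j'}$, we have
$\ell\ge1+1/(2m)$, and hence
\[
d_f\ge2\ep+\eta+\min f_i\ge2\ep+\max f_i>2\ep+\lambda.
\]
Thus $\Lambda$ contains $G(f_i,\lambda)^{+M_i}$.

Inside the central piece and inside each segment we have $\ell\le1$.
Since $\min g_i<\mu$, no segment contains an edge of $\Lambda'$, and the edges
inside the central piece are exactly those of $G(g_i,\mu)$.
Send the $j$-th segment to the $j$-th added vertex, fix $V$, and send the rest
of the central piece to any point of $V$. This is a homomorphism
$\Lambda'\to G(g_i,\mu)^{+M_i}$. Its composition with $\Psi$ contradicts
Lemma \ref{lem:graph}.
\end{proof}

For $a>0$ and an integer $N\ge1$, let $Z(f,a,N)$ be the disjoint union of $N$
copies of each of the spaces $(Z_i,d_f\land a)$, $1\le i\le n$, with distance
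$a$ between points of different copies. We call a copy of $Z_i$ a
\emph{cluster of index $i$}. The underlying set does not depend on $f$ or $a$.

\begin{lem}\label{lem:match}
Let $f,g\in\mathcal{F}$, and let $(S,e)$ and $(S',e')$ be metric spaces
containing $Z=Z(f,a,N)$ and $Z'=Z(g,a',N)$ as subspaces. Assume that
\begin{enumerate}
\item $\|f\|+2\ep\le a\le1$, and $e\ge a$ on $Z\times(S\setminus Z)$;
\item $S'\setminus Z'$ is a union of $N_0$ sets of diameter at most $2\ep$,
where $0\le 2N_0<N$.
\end{enumerate}
Let $0\le\delta<a-2\ep$, and let $R$ be a correspondence between $S$ and $S'$
such that
\begin{equation}\label{eq:oneside}
e(x,y)\le(e'(x',y')\lor\ep)+\delta\qquad\text{for all }(x,x'),(y,y')\in R.
\end{equation}
Then $f\le g+\delta$.
\end{lem}
\begin{proof}
If $e'(x',y')\le2\ep$ in \eqref{eq:oneside}, then $e(x,y)<a$. So $x$ and $y$ lie
in the same cluster, or both lie outside $Z$. By Lemma \ref{lem:metric}(1), the
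partners of a cluster of $Z'$ therefore all lie in one cluster of $Z$, or all
lie outside $Z$. The same is true for each of the $N_0$ sets in (2).

It follows that at least $nN-N_0$ clusters $C$ of $Z$ have all their partners in
$Z'$. For these $C$, the sets $R(C)$ of partners are pairwise disjoint non-empty
unions of clusters. Since $Z'$ has $nN$ clusters, at most $N_0$ of these unions
contain more than one cluster. Call $C$ \emph{good} if $R(C)$ is a single
cluster. We have shown that at most $2N_0<N$ clusters are not good, and that
$C\mapsto R(C)$ is injective on good clusters.

Let $C$ be good of index $i\ge2$. By \eqref{eq:tail} and $a\le1$, it contains
more than $\card T_{i-1}$ points at mutual distance $a$. Since $a-\delta>2\ep$,
their partners lie in different fibers. Hence $R(C)$ has index at least $i$.
This is trivially true for $i=1$ as well.

Fix $i$. More than $(n-i)N$ good clusters have index at least $i$, whereas only
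$(n-i)N$ clusters of $Z'$ have index greater than $i$. So there is a good $C$
such that $C$ and $R(C)$ both have index $i$. Choose a partner for each point of
$C$. Since $e'\le d_g$ on $R(C)$, Lemma \ref{lem:one} gives $f_i\le g_i+\delta$.
As $i$ was arbitrary, $f\le g+\delta$.
\end{proof}

\begin{prop}\label{prop:code}
Let $0<c<1$ and $\ep=(1-c)/3$, and let $(K,k)$ be compact with $\diam K\le c$.
There are an integer $\nu$ and compact spaces $U_p$ $(p\in K)$ of diameter at
most $1$ with the following properties.
\begin{enumerate}
\item Each $U_p$ is a union of $\nu$ sets of diameter at most $\ep$.
\item Each $U_p$ is uniformly disconnected and has an isolated point.
If $K$ is of H\"older type, then each $U_p$ is doubling.
\item If $E\in\M$ and $\diam E\le\ep$, then
$\rho(U_p\times E,U_q\times E)=k(p,q)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a continuous surjection $\varpi\colon\Omega\to K$ and put
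$f^p=k(p,\varpi(\cdot))$. These functions are equicontinuous, take values in
$[0,c]$, and satisfy $\|f^p-f^q\|=k(p,q)$. If $K$ is of H\"older type, take
instead a uniformly H\"older family isometric to $K$ and subtract its pointwise
infimum. The result is uniformly H\"older and has the same three properties.

Apply the construction above to this family, and let $U_p$ be the completion of
$Z(f^p,1,1)$. The center of $T_1$ is isolated. The rest of (1) and (2) follows
from Lemma \ref{lem:metric}, and so does the inequality $\le$ in (3), by the
diagonal correspondence.

Suppose that a correspondence between $Z(f^p,1,1)\times E$ and
$Z(f^q,1,1)\times E$ has distortion $\delta<k(p,q)$. Its projection to the first
factors is a correspondence satisfying \eqref{eq:oneside}, and
$\delta<c<1-2\ep$. Lemma \ref{lem:match}, with $N=1$ and $N_0=0$, gives
$f^p\le f^q+\delta$. By symmetry $\|f^p-f^q\|\le\delta$, a contradiction.
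\end{proof}

\begin{rmk}\label{rmk:holder}
If $K$ is compact and doubling, there is $j$ such that each non-empty closed
subset is a union of $2^j$ non-empty closed sets of at most half its diameter.
Iterating this gives a surjection $\varpi$ for which the functions
$k(p,\varpi(\cdot))$ are uniformly H\"older. For the Hilbert cube with the metric
$\sup_i2^{-i}|p_i-q_i|$, put $f^p(\xi)=2^{-i}p_i$ if the first $1$ of $\xi$ is in
place $i$, and $f^p(00\cdots)=0$. This family is uniformly H\"older with
$\theta=1/2$.
\end{rmk}

\section{Geodesics}\label{sec:geo}

A correspondence might match an attached space with a part of $\gamma(s)$.
We exclude this by multiplying $\gamma(s)$ by a space $H$ that can neither be
split between the two parts nor fit into the attached space.

\begin{prop}\label{prop:bunch}
Let $\gamma$, $D$ and $A$ be as in Definition \ref{df:bunch}, and let $(K,k)$ be
a metric space with $\diam K\le c$, where $0<c<1$. Let $H$ and $B_p$ $(p\in K)$
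be compact spaces of diameter at most $1$ such that
\begin{enumerate}
\item $\rho(B_p,B_q)=k(p,q)$ for all $p,q$;
\item any two points of $H$ are joined by a finite chain with steps of length at
most $1-c$;
\item every map from $H$ to any $B_p$ has distortion at least $c$.
\end{enumerate}
Let $e_p$ be the metric on $H\sqcup B_p$ that extends the given metrics and
equals $1$ on $H\times B_p$. Put $r(s)=2D\dist(s,A)$. Then
$F(s,p)=\G_s(r(s)e_p)$ is an isometric $A$-branching bunch along $\gamma$.
\end{prop}
\begin{proof}
For $s\in A$ we have $F(s,p)=\G_s(0)=\gamma(s)$. Since $e_p\le1$ and $r$ is
$2D$-Lipschitz, Lemma \ref{lem:graft} gives $\rho(F(s,p),F(t,p))\le2D|s-t|$.
The endpoints are at $\rho$-distance $2D$, so the triangle inequality forces
equality. Thus $F(\cdot,p)$ is a geodesic.

Fix $s\notin A$ and write $r=r(s)$. The space $F(s,p)$ consists of the
\emph{body} $W_s\times rH$ and a copy of $rB_p$, at distance $r$ from each other.
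The distance from a point of the body to a point of $rB_p$ depends only on the
former point. Extending correspondences by the identity of the body gives
$\rho(F(s,p),F(s,q))\le rk(p,q)$.

Suppose that a correspondence $R$ between $F(s,p)$ and $F(s,q)$ satisfies
$\dis R<rk(p,q)\le rc$. Points at distance at most $r(1-c)$ have partners at
distance less than $r$. By (2), for each $x\in W_s$ the partners of
$\{x\}\times H\subset F(s,p)$ all lie in the body of $F(s,q)$, or all lie in
$rB_q$. The second alternative contradicts (3). The same argument applies with
$p$ and $q$ exchanged. Hence $R$ restricts to a correspondence between $rB_p$
and $rB_q$, contrary to (1). Therefore $\rho(F(s,p),F(s,q))=rk(p,q)$, which is
condition (3) of Definition \ref{df:bunch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c\in(0,1)$ with $\diam K\le c$, and let $\ep$, $\nu$ and $U_p$ be as in
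Proposition \ref{prop:code}. Let $H_0=\{0,\ep,\dots,j\ep\}$ carry the metric
$|x-y|\land1$, where $j$ is so large that $H_0$ has $\nu+1$ points at mutual
distance $1$. For $E\in\M$ with $\diam E\le\ep$, put
\[
H=H_0\times E,\qquad B_p=U_p\times E.
\]
Conditions (1) and (2) of Proposition \ref{prop:bunch} hold. A map $H\to B_p$
sends two points at distance $1$ into a set of diameter at most $\ep$, so its
distortion is at least $1-\ep>c$. Thus (3) holds, and we obtain an isometric
bunch $F$.

It remains to choose $E$ so that $F(s,p)\in\mathscr{S}$ for $s\notin A$.
For such $s$ we have $F(s,p)=Y_{s,p}\times r(s)E$, where
\[
Y_{s,p}=(W_s\times H_0)\cup(\{o_s\}\times U_p)
\subset W_s\times r(s)(H_0\sqcup U_p).
\]
The space $Y_{s,p}$ has an isolated point and at least two points. It is
uniformly disconnected, or totally disconnected, whenever $W_s$ is.
It is doubling if $W_s$ is doubling and $K$ is of H\"older type.
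In each case below, $E$ is to be rescaled so that $\diam E\le\ep$.

Let $\mathscr{S}=\mathscr{X}(u,v,w)$. Let $E_1$ be a point if $u=1$, and a
non-doubling compact ultrametric space otherwise. Let $E_2$ be a point if $v=1$,
and $[0,1]$ otherwise. Take $E=\Gamma\times E_1\times E_2$, with one isolated
point added if $w\neq1$. Then $F(s,p)$ is doubling exactly when $u=1$, and
uniformly disconnected exactly when $v=1$. If $w=1$, it has a rescaled $\Gamma$
as a factor and is uniformly perfect. Otherwise it has an isolated point and is
not uniformly perfect. Hence $F(s,p)\in\mathscr{S}$.

If $\mathscr{S}=\mathscr{CA}$, take $E=\Gamma$. Then $F(s,p)$ is compact and
totally disconnected and has no isolated points, so it belongs to
$\mathscr{CA}$.

Finally, let $\mathscr{S}=\mathscr{I}(\mathcal{D})$. For $i\ge1$, take
$X_i\in\mathscr{S}$ with $\diam X_i\le4^{-i}$, and embed it isometrically in
$\ell^\infty$ with $0\in X_i$. Put
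\[
E=\bigcup_{i\ge1}\{\,\lambda x\mid 0\le\lambda\le2^i,\ x\in X_i\,\}.
\]
The $i$-th set is compact and lies within $2^{-i}$ of $0$, so $E$ is compact.
Every rescaling of $E$ contains an isometric copy of $X_i$ for large $i$.
Thus $\mathcal{D}(F(s,p))=\infty$.
\end{proof}

\begin{rmk}\label{rmk:exist}
For $s\notin A$, the proof uses only that $\gamma(s)$ is doubling if $u=1$,
uniformly disconnected if $v=1$, and totally disconnected if
$\mathscr{S}=\mathscr{CA}$. For distinct $X,Y\in\mathscr{S}$, the geodesic given
by an optimal closed correspondence has these properties, since its interior
points are bi-Lipschitz equivalent to subspaces of $X\times Y$.
Taking $A=\{0,1\}$ and a one-point space $K$, we obtain a geodesic from $X$ to
$Y$ inside $\mathscr{S}$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
The ball in question consists of the spaces $X$ with $\diam X\le1$, and its own
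diameter is $1/2$. Apply Proposition \ref{prop:bunch} with $c=1/2$,
$H=\{0,1/2,1\}\subset\mathbb{R}$ and $B_X=\frac12X$. Condition (3) holds because
$\diam H=1$ and $\diam B_X\le1/2$. This proves the first statement.

Since $\GH(\lambda X,\lambda Y)=\lambda\,\GH(X,Y)$, every bounded subset of $\M$
has a rescaled copy in this ball. Conversely, if $F$ is an isometric bunch and
$s\notin A$, then $F(s,\cdot)$ is a similarity onto a bounded subset of $\M$.
The equivalence now follows from Theorem \ref{thm:fukano}.
\end{proof}

In Theorem \ref{thm:segment} we must compare attached spaces of very different
scales. We therefore replace the factor $H$ by many copies of each cluster.

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:segment}]
By rescaling, assume $D=1/2$, so that $\rho(X,Y)=1$. Let $\gamma$ be a geodesic
from $X$ to $Y$. Put $k'=2k$, $s_p=2\tau(p)$ and $a_p=s_p\land(1-s_p)$. Then
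\begin{equation}\label{eq:graded}
|a_p-a_q|\le|s_p-s_q|\le k'(p,q)\le|s_p-s_q|\lor ca_p\lor ca_q.
\end{equation}
Put $\ep=\frac13(1-c)\min_pa_p>0$. Take a continuous surjection
$\varpi\colon\Omega\to P$, and define
\[
f^p(\xi)=\bigl(ca_{\varpi(\xi)}-k'(p,\varpi(\xi))\bigr)\lor0.
\]
This family is equicontinuous, and $\|f^p-f^q\|\le k'(p,q)$.
By \eqref{eq:graded}, we have $0\le f^p\le ca_p\le a_p-3\ep$.
We apply Subsection \ref{subsec:cluster} to this family and this $\ep$.

Since $\gamma([0,1])$ is compact, there is $N_0$ such that every $W_s$ is a
union of $N_0$ sets of diameter at most $2\ep$. Put $N=2N_0+1$.
Add to $Z(f^p,a_p,N)$ a point $*$ at distance $a_p$ from all other points.
This gives a metric $e_p\le a_p$ on a set $L$ independent of $p$.
With $H=\{*\}$, define $\Phi(p)=\G_{s_p}(e_p)$.

We have $\|e_p-e_q\|\le|a_p-a_q|\lor\|f^p-f^q\|\le k'(p,q)$.
Since $X=\G_0(0)$ and $Y=\G_1(0)$, Lemma \ref{lem:graft} gives
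\[
\rho(\Phi(p),\Phi(q))\le k'(p,q),\quad
\rho(X,\Phi(p))\le s_p,\quad \rho(\Phi(p),Y)\le1-s_p.
\]
The last two inequalities are equalities by the triangle inequality.
It follows that $\rho(\Phi(p),\Phi(q))\ge|s_p-s_q|$.

Suppose that a correspondence between $\Phi(p)$ and $\Phi(q)$ has distortion
$\delta<k'(p,q)$. Then $k'(p,q)>|s_p-s_q|$, so by \eqref{eq:graded} we may assume
$k'(p,q)\le ca_p$. Hence $\delta<a_p-2\ep$. Lemma \ref{lem:match} applies to
$S=\Phi(p)$ and $S'=\Phi(q)$, where $S'\setminus Z'$ is a copy of $W_{s_q}$.
It gives $f^p\le f^q+\delta$. But if $\varpi(\xi)=p$, then $f^p(\xi)=ca_p$ and
$f^q(\xi)=ca_p-k'(p,q)$. This contradiction shows that $\Phi$ is a realization.
\end{proof}

\section{Optimality}\label{sec:opt}

The main task of this section is the boundary case.

\begin{prop}\label{prop:BU}
Let $\Phi\colon\mathbb{S}^7\to\M$ be continuous, with $\diam\Phi(z)\le1$ for all
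$z$. Then $\rho(\Phi(z),\Phi(-z))<1$ for some $z$.
\end{prop}

Put $\mathscr{K}=\Phi(\mathbb{S}^7)$ and $\kappa=1/10$. Choose $N$ such that
every member of $\mathscr{K}$ is a union of $N$ sets of diameter at most
$\kappa$, and put $\ep=\kappa/(2N)$. A \emph{block} is a non-empty closed subset
of a member of $\mathscr{K}$ in which any two points are joined by a finite
chain with steps shorter than $\ep$. Every non-empty closed subset splits into
finitely many blocks, namely its classes for the relation of being so joined.

The next lemma is a discrete relative of the space-filling argument used by Lim,
M\'emoli and Smith \cite{LMS} for spheres.

\begin{lem}\label{lem:blocks}
Between any two blocks $B,B'$ of diameter greater than $1/4$, there is a
correspondence of distortion at most $1-\ep$.
\end{lem}
\begin{proof}
Fix a point of $B$, and let $|x|$ denote the distance from it.
Call $x\in B$ \emph{inner} if $|x|<\kappa$, and \emph{outer} otherwise.
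Outer points exist because $\diam B>2\kappa$. The sets
\[
S_j=\{\,x\in B\mid\kappa-j\ep\le|x|<\kappa-(j-1)\ep\,\}\qquad(1\le j\le2N)
\]
partition the inner points. A chain from the fixed point to an outer point shows
that every $S_j$ is non-empty, and that some outer point $x_0$ has
$|x_0|<\kappa+\ep$.

Deleting the inner points from a chain between two outer points leaves a chain
with steps at most $2(\kappa+\ep)\le3\kappa$. Write the set of outer points as a
union of at most $N$ non-empty sets of diameter at most $\kappa$. Join two of
these sets if they contain points within $3\kappa$ of each other. The resulting
graph is connected. Walk around a spanning tree, starting from a set containing
$x_0$ and repeating the last set if necessary. We obtain sets $C_1,\dots,C_{2N}$
whose union is the set of outer points, such that
$\diam(C_j\cup C_{j+1})\le5\kappa$, and $|x|\le3\kappa$ on $C_1$.

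Construct $S_j'$ and $C_j'$ in $B'$ in the same way, and consider the
correspondence
\[
R=\bigcup_{j=1}^{2N}\bigl((S_j\times C_j')\cup(C_j\times S_j')\bigr).
\]
Let $(x,x'),(y,y')\in R$ with $d(x,y)<\ep$. If $x$ and $y$ are outer, then $x'$
and $y'$ are inner, so $d'(x',y')\le2\kappa$. If $x$ and $y$ are inner, they lie
in equal or consecutive sets $S_j$, so $d'(x',y')\le5\kappa$. If $x$ is inner and
$y$ is outer, then $x\in S_1$, so $x'\in C_1'$ and $d'(x',y')\le4\kappa$.
The same holds with $B$ and $B'$ exchanged. Thus, for any two elements of $R$,
the two distances are both at most $1/2$ or both in $[\ep,1]$.
\end{proof}

A \emph{decomposition} of $X\in\mathscr{K}$ is a finite partition $\mathcal{P}$
of $X$ into blocks. Let $a(\mathcal{P})$ be the number of its blocks of diameter
$1$, and $b(\mathcal{P})$ the number of its blocks of diameter greater than
$1/4$. Let $\mathcal{T}(X)$ be the set of pairs of integers $(i,j)$ for which
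some decomposition $\mathcal{P}$ has $i$ blocks and
$a(\mathcal{P})\le j\le b(\mathcal{P})$. Equivalently, $X$ can be partitioned
into $j$ blocks of diameter greater than $1/4$ and $i-j$ blocks of diameter less
than $1$.

\begin{lem}\label{lem:types}
The following hold for $X,X'\in\mathscr{K}$.
\begin{enumerate}
\item If $\mathcal{T}(X)\cap\mathcal{T}(X')\neq\emptyset$, then $\rho(X,X')<1$.
\item Each condition $(i,j)\in\mathcal{T}(X)$ defines an open subset of
$\mathscr{K}$.
\item The projection of $\mathcal{T}(X)$ to the first coordinate is a non-empty
interval of integers. For each $i$ in this interval,
$\{j\mid(i,j)\in\mathcal{T}(X)\}$ is an interval of integers.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a common pair $(i,j)$. Match the $j$ blocks of the first kind in $X$
and $X'$ by Lemma \ref{lem:blocks}. Match the other $i-j$ blocks in pairs, using
the full products as correspondences. Each of these correspondences has
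distortion less than $1$. Distances between different blocks have a positive
lower bound in both spaces, so their union also has distortion less than $1$.

(2) By joining the points of a finite $(\ep/2)$-net, we see that the chains in a
block can be chosen with steps at most some fixed $\ep'<\ep$. Consider a
correspondence between $X$ and $X'$ of sufficiently small distortion $\delta$.
It carries the blocks of a given decomposition to sets that cover $X'$ and lie
at positive distance from each other. These sets are closed, and they are blocks
because $\ep'+\delta<\ep$. Diameters change by at most $\delta$, so the strict
inequalities persist.

(3) Decompositions exist. Given two of them, $\mathcal{P}$ and $\mathcal{P}'$,
split each non-empty set $B\cap B'$, with $B\in\mathcal{P}$ and
$B'\in\mathcal{P}'$, into finitely many blocks. Call these \emph{atoms}, and join
two atoms if their distance is less than $\ep$. Each acyclic set $\mathcal{E}$ of
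edges of this graph determines a decomposition $\mathcal{P}_{\mathcal{E}}$, by
taking unions over connected components. Its number of blocks is the number of
atoms minus $\card\mathcal{E}$. Choosing spanning trees shows that both
$\mathcal{P}$ and $\mathcal{P}'$ arise in this way. By deleting edges one at a
time from the larger edge set, we realize every number of blocks between those
of $\mathcal{P}$ and $\mathcal{P}'$. This proves the first assertion.

Suppose now that the two numbers of blocks agree. By the exchange property of
forests, we can pass from one edge set to the other through acyclic sets,
replacing one edge at each step. Let $\mathcal{E},\mathcal{E}'$ be consecutive
sets. The decomposition $\mathcal{P}_{\mathcal{E}\cap\mathcal{E}'}$ is obtained
from each of $\mathcal{P}_{\mathcal{E}}$ and $\mathcal{P}_{\mathcal{E}'}$ by
splitting one block into two blocks at distance less than $\ep$. If the split
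block has diameter $1$, one of its two parts has diameter at least
$(1-\ep)/2>1/4$. Hence
\[
a(\mathcal{P}_{\mathcal{E}'})\le b(\mathcal{P}_{\mathcal{E}\cap\mathcal{E}'})
\le b(\mathcal{P}_{\mathcal{E}})+1,
\]
and symmetrically
$a(\mathcal{P}_{\mathcal{E}})\le b(\mathcal{P}_{\mathcal{E}'})+1$.
So the integer intervals $[a,b]$ of consecutive decompositions leave no gap
between them. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BU}]
Let $V_i$ be the set of $z\in\mathbb{S}^7$ such that
$(i,j)\in\mathcal{T}(\Phi(z))$ for some $j$. Take a locally finite partition of
unity $\{\chi_i\}$ subordinate to this open cover. Put $g=\sum_ii\chi_i$ and
$O_i=\{z\mid|g(z)-i|<1\}$. By Lemma \ref{lem:types}(3), we have $O_i\subset V_i$.

Repeat this construction on each $O_i$ for the second coordinate. We obtain
continuous functions $g_i\colon O_i\to\mathbb{R}$ such that
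$(i,j)\in\mathcal{T}(\Phi(z))$ for all $z$ in
\[
O_{i,j}=\{\,z\in O_i\mid|g_i(z)-j|<1\,\}.
\]
These open sets cover the sphere, and no point lies in more than four of them.

Take a finite subcover and a subordinate partition of unity $\{\chi_{i,j}\}$.
Choose points $v_{i,j}\in\mathbb{R}^7$ of which any eight or fewer are affinely
independent. By the Borsuk--Ulam theorem, the map $\sum\chi_{i,j}v_{i,j}$ takes
the same value at some pair $z,-z$. At most eight of the $v_{i,j}$ occur in these
two convex combinations, so $\chi_{i,j}(z)=\chi_{i,j}(-z)$ for all $(i,j)$.
Thus $z$ and $-z$ lie in a common $O_{i,j}$, and Lemma \ref{lem:types}(1)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Take $s\notin A$ and a nearest point $t\in A$, and put $r=D|s-t|$.
By Theorem \ref{thm:fukano}, the closed ball of radius $r$ about $\gamma(t)$ is a
union of finitely many, say $n$, sets of diameter less than $cr$.
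Let $K$ consist of $n+1$ points at mutual distance $c$. For an isometric bunch
$F$, the points $F(s,p)$ would lie in this ball at mutual distance $cr$, which is
impossible.

(2) For such a bunch $F$, the spaces $\Phi(z)=D^{-1}F(1/2,z)$ would have diameter
$1$ and satisfy $\rho(\Phi(z),\Phi(-z))=1$ for all $z$. This contradicts
Proposition \ref{prop:BU}.

(3) Let $\mathscr{K}_j$ be the closure of the set of spaces whose diameter and
doubling constant are at most $j$. These sets increase and cover
$\mathscr{X}(1,2,2)$, and they are totally bounded by Gromov's criterion.
Choose $N_j\ge1$ such that $\mathscr{K}_j$ does not contain $2^{N_j}$ points at
mutual distance at least $j^{-2}$. With the supremum metric,
$K=\prod_{j\ge1}[0,1/j]^{N_j}$ is homeomorphic to the Hilbert cube.

Suppose that $\lambda K$ embeds isometrically into $\mathscr{X}(1,2,2)$ for some
$\lambda>0$. By Baire's theorem, some non-empty open subset is mapped into one
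$\mathscr{K}_{j_0}$. For all large $j$, this open set contains $2^{N_j}$ points at
mutual distance $\lambda/j$. Taking $j\ge j_0\lor\lambda^{-1}$ gives a
contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:segment}]
Again assume $D=1/2$. Let $X$ be a point, and let $Y$ consist of two points at
distance $1$. Suppose that $Z\in\M$ satisfies $\rho(X,Z)=s$ and $\rho(Z,Y)=1-s$,
where $0<s<1$. Then $\diam Z=s$. An optimal correspondence with $Y$ divides $Z$
into two non-empty sets $Z_+,Z_-$ of diameter at most $s\land(1-s)$. All
distances between them are at least $s$, and hence equal to $s$.

If $Z'$ is another such space, with parameter $s'$, then the correspondence
$(Z_+\times Z_+')\cup(Z_-\times Z_-')$ gives
\[
\rho(Z,Z')\le|s-s'|\lor\bigl(s\land(1-s)\bigr)\lor\bigl(s'\land(1-s')\bigr).
\]
So every graded space realized between $X$ and $Y$ satisfies $(C_1)$.

The round $7$-sphere of diameter $D/2$, with $\tau=D/2$, satisfies $(C_1)$.
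A realization of it between these $X$ and $Y$, rescaled by $D^{-1}$, would
contradict Proposition \ref{prop:BU}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
The first statement is Theorem \ref{thm:segment} with the constant function
$\tau=t$. For the sphere of radius $r$ about $X$, take $t=r$ and any $Y$ at
distance $2r$ from $X$. A dilate of $X$ will do, or a two-point space if $X$ is a
point. Each of the sets in question lies in a closed ball whose radius is the
stated bound. By Theorem \ref{thm:fukano}, such a ball does not contain
arbitrarily large equilateral sets of any fixed side greater than its radius.
\end{proof}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{0.66\textwidth}|}
\hline
Symbol & Description\\
\hline\hline
$\M$, $\GH$ & The Gromov--Hausdorff space and its metric.\\ \hline
$\rho$, $\rho_*$ & $2\,\GH$ and its pointed version.\\ \hline
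$\mathscr{X}(u,v,w)$, $\mathscr{I}(\mathcal{D})$, $\mathscr{CA}$ &
The standard classes.\\ \hline
$\lor$, $\land$ & Maximum and minimum.\\ \hline
$\G_s(e)$ & The space obtained by attaching $(L,e)$ to $\gamma(s)$.\\ \hline
$\Omega$, $\Sigma$ & Infinite and finite binary words.\\ \hline
$[\sigma]$, $\sigma\sqcap\sigma'$ & A cylinder; the longest common prefix.\\ \hline
$G(\varphi,\lambda)$ & The graph on $V$ defined by $h_\varphi>\lambda$.\\ \hline
$G^{+M}$ & $G$ with $M$ new vertices adjacent to all others.\\ \hline
$(Z_i,d_f)$ & The space over the tree $T_i$ that stores $f_i$.\\ \hline
$Z(f,a,N)$ & $N$ clusters of each index, at mutual distance $a$.\\ \hline
$\mathcal{T}(X)$ & The pairs of block counts defined in Section \ref{sec:opt}.\\ \hline
\end{tabular}
\end{center}

\end{document}
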